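\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Ss}{\mathbf{S}^1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Central values over a fixed finite field]{Density of central values of Dirichlet $L$-functions over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski and Nikeghbali proved that the central values of the $L$-functions of primitive Dirichlet characters of $\Ff_p[X]$ are dense in $\Cc$ when $p$ is allowed to vary. We show that any single prime $p\geq 5$ suffices, and more generally any single field $\Ff_q$ with $q\geq 5$, $q\neq 8$. For odd $q$, we determine the orders $m\mid q-1$ for which the characters of order $m$ already give a dense set. Over every finite field, we also prove a quantitative analogue of the conjecture that $\zeta(1/2+it)$ has dense image.
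\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bohr and Courant, the curve $t\mapsto\zeta(\sigma+it)$ is dense in $\Cc$ for $1/2<\sigma\leq 1$. Ramachandra asked whether this persists for $\sigma=1/2$, and to our knowledge the question is open. Kowalski and Nikeghbali obtained a positive answer from a strong form of the Keating--Snaith conjecture \cite[Cor.~9]{kn}, by means of a local limit theorem. Their unconditional counterpart of this statement \cite[Th.~3]{kn} says that the numbers $L(1/2,\eta)$ are dense in $\Cc$, where $\eta$ runs over the non-trivial primitive Dirichlet characters of $\Ff_p[X]$ and $p$ runs over \emph{all} primes.

Their local limit theorem has since been extended in \cite{dkn,dmn}. However, the passage from random matrices to $L$-functions rests on Deligne's equidistribution theorem, and so requires the finite field to grow. For a fixed field, which is the closer analogue of the classical situation, there are results of Selberg type \cite{dl}, non-vanishing theorems \cite{kps}, and universality to the right of the critical line \cite{ghosh}. None of these places a central value in a prescribed small disc, and we know of no earlier density theorem at the central point over any fixed field.

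In this paper, we remove the variation of the field.

\begin{theorem}\label{th-main}
Fix a prime power $q\geq 5$ with $q\neq 8$. The values $L(1/2,\eta)$, where $\eta$ runs over the non-trivial primitive Dirichlet characters of $\Ff_q[X]$, are dense in $\Cc$. In particular, this holds for $\Ff_p[X]$ for each prime $p\geq 5$.
\end{theorem}

One can fix the order of the characters as well, and there is then an exact criterion.

\begin{theorem}\label{th-order}
Let $q$ be a power of an odd prime $p$, and let $m\geq 2$ divide $q-1$. The values $L(1/2,\eta)$, for $\eta$ primitive of order $m$, are dense in $\Cc$ if and only if $-1$ is not a power of $p$ modulo $m$.
\end{theorem}

For instance, the proof shows that the cubic characters of $\Ff_7[X]$ attached to the polynomials $X^{d+1}+X$ have dense central values.

Our last result has no exceptional field. The numbers $\zeta(1/2+it)$ are the central values of the unitary Hecke characters of $\mathbf{Q}$ which are unramified at all finite places. Over $\Ff_q(X)$, such characters include $f\mapsto\xi_d(f)|f|^{-it}$, where
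$$
\xi_d(f)=\psi\Bigl(\sum_{f(x)=0}x^d\Bigr),\qquad L(s,\xi_d)=\sum_{f\text{ monic}}\xi_d(f)|f|^{-s}.
$$
Here $d\geq1$ is coprime to $q$, roots are counted with multiplicity, and $\psi$ is the standard additive character of $\Ff_q$. The analogue of Ramachandra's question then has a positive answer.

\begin{theorem}\label{th-line}
Fix any prime power $q$. For $z_0\in\Cc^\times$ and $0<\varepsilon\leq|z_0|$, there exist $t\in\Rr$ and $d$ coprime to $q$ such that
$$
|L(\tfrac12+it,\xi_d)-z_0|<\varepsilon,\qquad \log d\ll_q \frac{|z_0|}{\varepsilon}+\log(2+|z_0|).
$$
\end{theorem}

The conductor $q^{d+1}$ plays the role of the height on the critical line, so this bound is doubly exponential, like the conditional one in \cite[Cor.~9]{kn}. Since $q^{it}$ may be taken to be a root of unity, the central values of the finite order Hecke characters of $\Ff_q(X)$ are dense for every $q$.

The proofs have two steps. In Section~\ref{sec-crit}, we give a criterion for a family of polynomials to take dense values on the unit circle; this yields Theorem~\ref{th-line} in Section~\ref{sec-line}. At the central point, there is no variable $t$ to move. In Section~\ref{sec-central} we create one, by constructing characters whose central values are $P(\gamma^h)$, where $P$ belongs to such a family, $\gamma$ is a normalized Gauss sum, and $h$ runs over a multiplicative semigroup. A theorem of Furstenberg shows that the points $\gamma^h$ are dense in the circle.

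We expect Theorem~\ref{th-main} to hold for all $q$. We obtain the case $q=8$ only under the Generalized Riemann Hypothesis (Proposition~\ref{pr-eight}), and we leave $q=2,3,4$ open. Our characters are sparse, so we do not obtain a lower bound for their proportion, as \cite[Th.~10]{kn} does when $p\to\infty$.

\medskip
\textbf{Notation.} We write $p$ for the characteristic of $\Ff_q$, $\Ss$ for the unit circle, $v_\ell$ for the $\ell$-adic valuation, and $|f|=q^{\deg f}$. We put $\psi(x)=\exp(2i\pi\operatorname{Tr}_{\Ff_q/\Ff_p}(x)/p)$, and $\psi_n$ is the corresponding character of $\Ff_{q^n}$. For a character $\chi$ of $\Ff_q^\times$, we put $\chi(0)=0$ and $\chi_n=\chi\circ N_{\Ff_{q^n}/\Ff_q}$.

\section{Values of characteristic polynomials on the unit circle}\label{sec-crit}

This section uses only complex analysis. We call $P$ \emph{unitary} if $P(z)=\det(1-zg)$ for some unitary matrix $g$, and we then write
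$$
\log P(z)=\sum_{n\geq 1}a_n(P)\frac{z^n}{n}\qquad(|z|<1).
$$
Thus $a_n(P)=-\operatorname{Tr}(g^n)$ and $|a_n(P)|\leq\deg P$.

\begin{theorem}\label{th-crit}
Let $P$ be unitary, with $|a_n(P)|>4\pi n$ for some $n$. There exists $C=C(P)$ with the following property. Let $z_0\in\Cc^\times$, let $k>\deg P$, and let $P^*$ be unitary with
$$
a_n(P^*)=a_n(P)\ \text{ whenever }k\nmid n,\qquad |a_k(P^*)|\geq k(1+C|z_0|).
$$
Then $|P^*(z)-z_0|\leq C|z_0|/k$ for some $z\in\Ss$.
\end{theorem}

\begin{proof}
We first show that $P(\Ss)$ contains a loop around the origin. Let $N=\deg P\geq 1$. Since $1-e^{ix}=-2ie^{ix/2}\sin(x/2)$, there is a constant $\phi_0$ such that $e^{-i(\phi_0+N\theta/2)}P(e^{i\theta})$ is real for all $\theta\in\Rr$. Put
$$
\theta_j(\phi)=\frac{2(\phi-\phi_0+j\pi)}{N},\qquad \rho(\phi)=\max_{j\bmod N}e^{-i\phi}P(e^{i\theta_j(\phi)}).
$$
The function $\rho$ is real, continuous and $2\pi$-periodic, and $\rho(\phi)e^{i\phi}\in P(\Ss)$. We claim that $\rho>0$.

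Every non-zero point of $P(\Ss)$ on the line $\Rr e^{i\phi}$ is one of the $P(e^{i\theta_j(\phi)})$. So if $\rho(\phi)\leq 0$, the ray $\{re^{i\phi}\mid r>0\}$ misses $P(\Ss)$. It then misses the image of the closed unit disc: otherwise its farthest point in that image would lie in $P(\Ss)$, by the open mapping theorem. Hence $\operatorname{Im}\log P$ avoids $\phi+2\pi\Zz$ on the open disc. As it vanishes at $0$, it is bounded by $2\pi$ in absolute value. The formula
$$
\frac{a_n(P)r^n}{n}=\frac{i}{\pi}\int_0^{2\pi}\bigl(\operatorname{Im}\log P(re^{i\theta})\bigr)e^{-in\theta}d\theta\qquad(0<r<1)
$$
now gives $|a_n(P)|\leq 4\pi n$ for all $n$, a contradiction. Thus $\rho_0=\min\rho>0$, and we set
$$
C=\rho_0^{-1}\max\bigl(1,\pi\max_{\Ss}|P'|\bigr).
$$

The rational function $P^*/P$ is invariant under $z\mapsto e^{2i\pi/k}z$. It has fewer than $k$ poles, none at $0$, so it has no poles in $\Cc$. Therefore $P^*(z)=P(z)R(z^k)$ with $R$ unitary. By Cauchy's inequality,
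$$
\max_{\Ss}|R|\geq|R'(0)|=\frac{|a_k(P^*)-a_k(P)|}{k}>\frac{|z_0|}{\rho_0}.
$$
Let $w$ move along $\Ss$ from a point where $|R|$ is maximal to the next zero of $R$. The quantity $|R(w)|\,\rho(\arg(z_0/R(w)))$ is continuous, starts above $|z_0|$, and tends to $0$. So it equals $|z_0|$ at some $w$. For this $w$, we have $|R(w)|\leq|z_0|/\rho_0$, and $z_0=P(z_1)R(w)$ for some $z_1\in\Ss$. Take $z$ with $z^k=w$ at arc distance at most $\pi/k$ from $z_1$. Then
$$
|P^*(z)-z_0|=|R(w)|\,|P(z)-P(z_1)|\leq C|z_0|/k.\qedhere
$$
\end{proof}

We call a non-empty set $\mathcal P$ of unitary polynomials \emph{ample} if, for each $P\in\mathcal P$, there are polynomials $P^*_k\in\mathcal P$, indexed by an infinite set of positive integers $k$, such that $a_n(P_k^*)=a_n(P)$ whenever $k\nmid n$, and $|a_k(P_k^*)|/k\to\infty$.

\begin{corollary}\label{cor-ample}
If $\mathcal P$ is ample, then $\bigcup_{P\in\mathcal P}P(\Ss)$ is dense in $\Cc$.
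\end{corollary}

\begin{proof}
One application of the definition gives $P\in\mathcal P$ as in Theorem~\ref{th-crit}. A second gives, for any $z_0\neq0$, suitable polynomials $P^*$ with $k$ arbitrarily large.
\end{proof}

\section{Permutation matrices and values on the critical line}\label{sec-line}

We give two applications. For a prime $k\nmid q-1$, put $e_k=(q^k-1)/(q-1)$. This is congruent to $k$ modulo $q-1$, hence coprime to $q-1$. Since $(q^k-1,q^n-1)=q-1$ for $k\nmid n$, we get
\begin{equation}\label{eq-ek}
(e_k,q^n-1)=1\qquad\text{if }k\nmid n.
\end{equation}

\begin{example}\label{ex-perm}
Let $E(q)$ be the set of integers $e\geq 1$ coprime to $q(q-1)$ such that the order of $q$ modulo $e$ is coprime to $q-1$. Let $Q_e(z)=\det(1-z\sigma_e)$, where $\sigma_e$ is the permutation matrix of multiplication by $q$ on $\Zz/e\Zz$. Counting fixed points gives
\begin{equation}\label{eq-Q}
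a_n(Q_e)=-(e,q^n-1).
\end{equation}
Let $e\in E(q)$, and let $k$ be a large prime. By \eqref{eq-ek}, we have $(e,e_k)=1$, $ee_k\in E(q)$, and $a_n(Q_{ee_k})=a_n(Q_e)$ for $k\nmid n$. Also $|a_k(Q_{ee_k})|\geq e_k$. So $\{Q_e\mid e\in E(q)\}$ is ample. Since $z\mapsto z^c$ is continuous and onto, \emph{the numbers $Q_e(z)^c$, with $e\in E(q)$ and $z\in\Ss$, are dense in $\Cc$ for each integer $c\geq 1$.}
\end{example}

\begin{example}[Proof of Theorem~\ref{th-line}]
It is classical \cite{dh} that for $p\nmid d$ we have $L(1/2+s,\xi_d)=W_d(q^{-s})$, where $W_d$ is unitary of degree $d-1$ and
$$
a_n(W_d)=q^{-n/2}\sum_{x\in\Ff_{q^n}}\psi_n(x^d).
$$
If $k\nmid n$, then $x\mapsto x^{e_k}$ permutes $\Ff_{q^n}$ by \eqref{eq-ek}, so $a_n(W_{de_k})=a_n(W_d)$. If $q-1\mid d$, then $x^{de_k}=1$ on $\Ff_{q^k}^\times$, so $|a_k(W_{de_k})|\geq q^{k/2}-2$.

We can therefore fix a prime $k_1$, depending only on $q$, such that Theorem~\ref{th-crit} applies to $P=W_{d_0}$ with $d_0=(q-1)e_{k_1}$. By Bertrand's postulate, there is a prime $k\ll_q|z_0|/\varepsilon+\log(2+|z_0|)$ such that
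$$
k>\max(q,d_0,C|z_0|/\varepsilon),\qquad q^{k/2}-2\geq k(1+C|z_0|).
$$
Taking $P^*=W_d$ with $d=d_0e_k\leq q^{k_1+k}$ proves Theorem~\ref{th-line}.
\end{example}

\section{Central values over a fixed finite field}\label{sec-central}

We recall some standard facts (see \cite{rosen}). For a Dirichlet character $\eta$ of $\Ff_q[X]$, we have $L(s,\eta)=Z(\eta,q^{-s})$, where
$$
Z(\eta,u)=\exp\Bigl(\sum_{n\geq1}S_n(\eta)\frac{u^n}{n}\Bigr),\qquad S_n(\eta)=\sum_{x\in\Ff_{q^n}}\eta(f_x),\qquad f_x=\prod_{0\leq i<n}(X-x^{q^i}).
$$
If $\eta$ is non-trivial and primitive modulo $G$, this is a polynomial of degree $\deg G-1$. We call $\eta$ even if it is trivial on $\Ff_q^\times$, and odd otherwise. By Weil's theorem, there is a unitary $P$ such that $Z(\eta,u)=P(\sqrt q\,u)$ in the odd case, and $Z(\eta,u)=(1-u)P(\sqrt q\,u)$ in the even case.

Let $\chi$ be a character of $\Ff_q^\times$ of order $m\geq2$. Let $g\in\Ff_q[X]$ be monic, with at least one simple root and no root of multiplicity divisible by $m$. Counting roots with multiplicity, put $\eta_{g,\chi}(f)=\chi(\prod_{g(\alpha)=0}f(\alpha))$. This is a primitive character of order $m$ modulo the radical of $g$, and
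\begin{equation}\label{eq-Sg}
S_n(\eta_{g,\chi})=\sum_{x\in\Ff_{q^n}}\chi_n\bigl((-1)^{\deg g}g(x)\bigr).
\end{equation}

We write $\tau(\chi)=\sum_x\chi(x)\psi(x)$ and $\gamma(\chi)=-\tau(\chi)/\sqrt q\in\Ss$. We say that $\chi$ is \emph{impure} if $\gamma(\chi)$ is not a root of unity. The properties of Gauss sums that we need are collected in the Appendix. The dynamical input is the following.

\begin{theorem}[{Furstenberg \cite[Th.~IV.1]{fur}}]\label{th-fur}
If $\gamma\in\Ss$ is not a root of unity, and $a,b\geq2$ are multiplicatively independent integers, then $\{\gamma^{a^ib^j}\mid i,j\geq0\}$ is dense in $\Ss$.
\end{theorem}

We also use two facts about a finite cyclic group $\Gamma$. First, an element of order $m$ is a $d$-th power if and only if
\begin{equation}\label{eq-power}
v_\ell(|\Gamma|)\geq v_\ell(md)\quad\text{for all primes }\ell\mid m.
\end{equation}
Second, for a character $\nu$ and a function $F$ on $\Gamma$, Fourier inversion gives
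\begin{equation}\label{eq-fourier}
\sum_{y\in\Gamma}\nu(y)F(y^d)=\sum_{\lambda^d=\nu}\ \sum_{y\in\Gamma}\lambda(y)F(y).
\end{equation}
The resulting decompositions into Jacobi sums go back to Davenport--Hasse \cite{dh} and Weil \cite{weil}; see Ulmer \cite{ulmer} for their use in towers of function fields. Pulling back characters to control the central point also appears, for the purpose of vanishing, in the work of Li and Donepudi \cite{li,dli}.

\subsection{The split torus}\label{ssec-split}

Let $\Sigma(q)$ be the set of positive integers all of whose prime factors divide $q-1$. Put $A=q-1$ if $q$ is even, and $A=2^{v_2(q+1)-1}(q-1)$ if $q$ is odd. For a prime $\ell\mid q-1$, we have $v_\ell(q^n-1)=v_\ell(An)$, except when $\ell=2$ and $n$ is odd, in which case $v_2(q^n-1)=v_2(q-1)$. Hence
\begin{equation}\label{eq-lte}
Ah\mid q^n-1\iff h\mid n,\qquad\text{for }h\in(q-1)\Sigma(q).
\end{equation}

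\begin{proposition}\label{pr-split}
Let $\nu,\chi$ be non-trivial characters of $\Ff_q^\times$, of orders $m_1,m_2$, such that every prime factor of $m_2$ divides $m_1$. Let $m_3$ be the largest divisor of $q-1$ coprime to $m_1$, let $b\in\Ff_q^\times$ have order $m_3$, and put $c=A/(m_1m_3)$. For $h\in(q-1)^2\Sigma(q)$, $e\in E(q)$ and $d=che$, we have
$$
\sum_{y\in\Ff_{q^n}^\times}\nu_n(y)\chi_n(1-by^d)=
\begin{cases}
-ch\,(e,q^{n/h}-1)\,(\gamma(\chi)\sqrt q)^n&\text{if }h\mid n,\\
0&\text{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
By \eqref{eq-fourier}, the sum is $\sum_{\lambda^d=\nu_n}\bar\lambda(b)J(\lambda,\chi_n)$, where $J(\lambda,\chi_n)=\sum_y\lambda(y)\chi_n(1-y)$. The key point is that all these Jacobi sums are equal.

Let $\lambda^d=\nu_n$. The order of $\lambda$ divides $m_1m_3d=Ahe$, and its $\ell$-adic valuation is exactly $v_\ell(m_1d)=v_\ell(Ahe)$ for each prime $\ell\mid m_1$. So $\lambda^{Ahe/m_2}$ has order $m_2$. Let $k$ be the order of $q$ modulo $e$, and put $j=kh/m_2$. Applying \eqref{eq-lte} to $h/m_2$, and to $\ell h/m_2$ for each prime $\ell\mid q-1$, we see that $q^j-1$ is the product of $Ahe/m_2$ and an integer coprime to $q-1$.

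Thus $\beta=\lambda^{q^j-1}$ has order $m_2$, and $\chi_n=\beta^i$ for some $i\geq1$. As $\beta^q=\beta$, we get $\lambda\chi_n=\lambda^{q^{ij}}$. This character is non-trivial, and by \eqref{eq-gauss} and \eqref{eq-dh},
$$
J(\lambda,\chi_n)=\frac{\tau(\lambda)\tau(\chi_n)}{\tau(\lambda\chi_n)}=\tau(\chi_n)=-(\gamma(\chi)\sqrt q)^n.
$$

It remains to evaluate $\sum_{\lambda^d=\nu_n}\bar\lambda(b)$. If there is a solution $\lambda$, there is one whose order involves only primes dividing $m_1$, and this one is trivial on $b$. So the sum equals $(d,q^n-1)$ if both $\nu_n$ and $b\in\Ff_{q^n}^\times$ are $d$-th powers, and it vanishes otherwise. By \eqref{eq-power}, the two conditions together say that $Ah\mid q^n-1$, that is, $h\mid n$. In that case $(d,q^n-1)=ch\,(e,q^{n/h}-1)$, because $(h,k)=1$.
\end{proof}

\begin{corollary}\label{cor-split}
Suppose that $q-1$ has two distinct prime factors, that $m\mid q-1$, and that $-1$ is not a power of $p$ modulo $m$. Then the central values of the primitive characters of order $m$ are dense in $\Cc$.
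\end{corollary}

\begin{proof}
Let $\nu$ have order $m$. By Lemma~\ref{lm-impure}, some $\chi=\nu^a$ with $1\leq a<m$ is impure; put $\gamma=\gamma(\chi)$. With the notation of Proposition~\ref{pr-split}, take $g=X(X^d-b^{-1})^a$. Since $p\nmid d$, the character $\eta=\eta_{g,\nu}$ is primitive of order $m$. By \eqref{eq-Sg}, $S_n(\eta)$ is the sum in the proposition multiplied by the $n$-th power of an $m$-th root of unity. This factor is $1$ when $h\mid n$. Comparing with \eqref{eq-Q}, we obtain
\begin{equation}\label{eq-rot}
Z(\eta,z/\sqrt q)=Q_e\bigl((\gamma z)^h\bigr)^c,\qquad\text{so}\qquad L(1/2,\eta)=Q_e(\gamma^h)^c.
\end{equation}
By Theorem~\ref{th-fur}, the points $\gamma^h$ with $h\in(q-1)^2\Sigma(q)$ are dense in $\Ss$. So the closure of the set of central values contains $Q_e(z)^c$ for all $e\in E(q)$ and $z\in\Ss$. We conclude by Example~\ref{ex-perm}.
\end{proof}

\begin{remark}
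Formula \eqref{eq-rot} holds with $\chi=\nu$ for every divisor $m\geq2$ of $q-1$. So the values $L(1/2+it,\eta)$, with $t\in\Rr$ and $\eta$ primitive of order $m$, are always dense. This includes the quadratic characters over any fixed field of odd order.
\end{remark}

\subsection{The non-split torus in odd characteristic}

When $q-1$ is a prime power, the semigroup $\Sigma(q)$ is too small for Theorem~\ref{th-fur}. We use the prime factors of $q+1$ instead.

\begin{proposition}\label{pr-fermat}
Suppose that $q-1$ is a power of $2$, that $m\mid q-1$, and that $-1$ is not a power of $p$ modulo $m$. Then the central values of the primitive characters of order $m$ are dense in $\Cc$.
\end{proposition}

\begin{proof}
We have $4\mid m$. Let $\chi$ have order $m$; by Lemma~\ref{lm-impure}, $\gamma=\gamma(\chi)$ is not a root of unity. We will apply Proposition~\ref{pr-split} over $\Ff_{q^2}$, to the characters $\chi_2^{m/2}$ and $\chi_2$. There, $m_1=2$, $m_3=(q+1)/2$ and $c=q-1$. So let $b\in\Ff_{q^2}^\times$ have order $(q+1)/2$, and let $d=(q-1)he$ with $h\in(q^2-1)^2\Sigma(q^2)$ and $e\in E(q^2)$. Note that $2m\mid d$.

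Let $\Delta=\delta^2$ be a non-square of $\Ff_q$, and put
$$
H=\frac{(X-\delta)^d-b(X+\delta)^d}{1-b},\qquad g=(X^2-\Delta)^{m/2}H.
$$
Since $\delta^q=-\delta$ and $b^q=b^{-1}$, we have $H\in\Ff_q[X]$. It is monic of degree $d$, and its roots correspond, under $y=(x+\delta)/(x-\delta)$, to the $d$ distinct solutions of $by^d=1$. So $\eta=\eta_{g,\chi}$ is primitive of order $m$.

Suppose that $n$ is odd. We have
$$
g(0)=(-\Delta)^{m/2}\Delta^{d/2},\qquad g(\Delta/x)=g(0)x^{-m-d}g(x),
$$
and $\chi_n(g(0))=-1$ because $-\Delta$ is not a square. The substitution $x\mapsto\Delta/x$ shows that the terms $x\neq0$ in \eqref{eq-Sg} sum to zero. Hence $1+S_n(\eta)=0$.

Suppose that $n=2j$. Since $g(x)=(x-\delta)^{m+d}y^{m/2}(1-by^d)/(1-b)$, we have
$$
1+S_n(\eta)=\chi_2(1-b)^{-j}\sum_{y\in\Ff_{q^n}^\times}\chi_n^{m/2}(y)\chi_n(1-by^d),
$$
where the term $1$ accounts for $y=1$. The factor in front is $1$ when $h\mid j$. Proposition~\ref{pr-split} and \eqref{eq-Q} now give
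$$
L(1/2,\eta)=(1-q^{-1/2})\,Q_e(\gamma^{2h})^{(q-1)/2},
$$
where $Q_e$ is formed with $q^2$ in place of $q$. As $q^2-1$ is divisible by $2$ and by the odd number $(q+1)/2>1$, we conclude by Theorem~\ref{th-fur} and Example~\ref{ex-perm}.
\end{proof}

\subsection{The non-split torus in characteristic two}

In this subsection $q$ is even, $\chi$ is a non-trivial character of $\Ff_q^\times$, and $\gamma=\gamma(\chi)$. Let
$$
T_n=\{y\in\bar\Ff_q^\times\mid y^{(-q)^n}=y\},
$$
a cyclic group of order $q^n-(-1)^n$. For $n\mid n'$, raising to the power $((-q)^{n'}-1)/((-q)^n-1)$ is a surjective norm map $T_{n'}\to T_n$. We use it to view the character group $\widehat T_n$ as a subgroup of $\widehat T_{n'}$. In the union $\widehat T$ of these groups, $\widehat T_n$ is the set of points fixed by the $n$-th iterate of $\mu\mapsto\mu^{-q}$. For $\mu\in\widehat T_n$ and odd $d\geq1$, put
$$
S_n(d,\mu)=\sum_{y\in T_n}\mu(y)\chi_n(y^d+y^{-d}),\qquad Z_n(d,\mu;u)=\exp\Bigl(\sum_{s\geq1}S_{ns}(d,\mu)\frac{u^s}{s}\Bigr).
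$$

\begin{lemma}\label{lm-two}
Let $n$ be odd and $\mu\neq1$. Then $Z_n(d,\mu;u)=Z(\eta,u)$ for an odd primitive character $\eta$ of $\Ff_{q^n}[X]$, and this polynomial has degree $d$. If $\chi^d=\chi$ and all prime factors of $d$ divide $q^n+1$, its leading coefficient $\kappa_d$ satisfies $\kappa_d=\kappa_1(\gamma\sqrt q)^{n(d-1)}$.
\end{lemma}

\begin{proof}
Replacing $(q,\chi)$ by $(q^n,\chi_n)$ and using \eqref{eq-dh}, we may assume that $n=1$. Choose $\omega\in\Ff_{q^2}$ with $\omega+\omega^q=1$, and put
$$
U=X+\omega,\qquad V=X+\omega^q=U+1,\qquad H=U^d+V^d,\qquad G=UVH.
$$
The function $y=U/V$ satisfies $y(x^q)=y(x)^{-q}$, so it maps $\Ff_{q^s}\setminus\{\omega,\omega^q\}$ bijectively to $T_s\setminus\{1\}$. The polynomial $H\in\Ff_q[X]$ is monic of degree $d-1$, and its roots correspond to the $d$-th roots of unity $y\neq1$. So $G$ is squarefree of degree $d+1$. Define a character modulo $G$ by
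$$
\eta(f)=\mu\bigl(f(\omega)^{1-q}\bigr)\,\chi\bigl(f(\omega)^{1+q}\bigr)^{-d}\,\chi\Bigl(\prod_{H(\alpha)=0}f(\alpha)\Bigr)^2.
$$
Its component $\eta_0$ at the prime $UV$ restricts to $\mu^2\neq1$ on $T_1\subset\Ff_{q^2}^\times$. Also $\chi^2\neq1$, so $\eta$ is primitive. Its restriction to $\Ff_q^\times$ is $\chi^{-2}$, so it is odd. For $x\in\Ff_{q^s}\setminus\{\omega,\omega^q\}$, the norm of $y(x)$ to $T_1$ is $f_x(\omega)^{1-q}$, and $y^d+y^{-d}=H^2/(UV)^d$. Hence $S_s(\eta)=S_s(d,\mu)$, the point $y=1$ contributing zero.

We compute $\kappa_d$ by Lemma~\ref{lm-lead}. We have $G'=U^{d+1}+V^{d+1}$. So $G'(\omega)=1$, and $G'(\alpha)=(\alpha+\omega)^d$ at the roots $\alpha$ of $H$. As $\prod_\alpha(\alpha+\omega)=H(\omega)=1$, we get $\eta(G')=1$.

The degrees of the irreducible factors of $H$ are orders of $-q$ modulo divisors of $d$. They are odd, since $-q\equiv1$ modulo each prime factor of $d$. So the number of these factors is even, and by \eqref{eq-gauss} and \eqref{eq-dh} the product of their Gauss sums is $\tau(\chi^2)^{d-1}=(\gamma\sqrt q)^{d-1}$. Thus
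$$
\tau(\chi^{-2})\kappa_d=\tau(\eta_0)(\gamma\sqrt q)^{d-1}.
$$
Since $\chi^d=\chi$, the character $\eta_0$ is the same as for $d=1$.
\end{proof}

\begin{proposition}\label{pr-two}
If $q$ is even and $q+1$ has two distinct prime factors, the central values of the non-trivial primitive characters of $\Ff_q[X]$ are dense in $\Cc$.
\end{proposition}

\begin{proof}
We have $q\geq5$, so we may take $\chi$ impure by Lemma~\ref{lm-impure}. Fix $\nu\in\widehat T_1$ of order $q+1$. For primes $k\equiv1\pmod{q^2-1}$, put $e_k'=(q^k+1)/(q+1)$. Then $e'_k\equiv1\pmod{q+1}$ and, as in \eqref{eq-ek}, $e_k'$ is coprime to $|T_n|$ when $k\nmid n$. Let $E'$ be the set of products of distinct numbers $e_k'$. For $e\in E'$, the polynomial $P_e(z)=Z_1(e,\nu;z/\sqrt q)$ is unitary by Lemma~\ref{lm-two}.

These polynomials form an ample set. Indeed, let $k$ be large. If $k\nmid n$, then $y\mapsto y^{e_k'}$ permutes $T_n$ and preserves $\nu$, so $S_n(ee_k',\nu)=S_n(e,\nu)$. On $T_k$, this map is the norm to $T_1$. Since $\chi^k=\chi$ and $e\equiv1\pmod{q+1}$, we get $S_k(ee_k',\nu)=e_k'S_1(1,\nu)$. As $P_1$ is unitary of degree $1$, this gives $|a_k(P_{ee_k'})|=e_k'q^{(1-k)/2}$, which grows exponentially with $k$.

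Now let $h\equiv1\pmod{q-1}$ have all its prime factors dividing $q+1$. We claim that
\begin{equation}\label{eq-rot2}
Z_1(eh,\nu;z/\sqrt q)=P_e(\gamma^{h-1}z^h).
\end{equation}
By \eqref{eq-fourier}, $S_n(eh,\nu)$ is the sum of $S_n(h,\mu)$ over the $\mu\in\widehat T_n$ with $\mu^e=\nu$. Also $S_n(h,\mu^{-q})=S_n(h,\mu)$. Hence
\begin{equation}\label{eq-orbits}
Z_1(eh,\nu;u)=\prod_\mu Z_{n(\mu)}(h,\mu;u^{n(\mu)}),
\end{equation}
where $\mu$ runs over representatives of the orbits of $\mu\mapsto\mu^{-q}$ on $\{\mu\in\widehat T\mid\mu^e=\nu\}$, and $n(\mu)$ is the length of the orbit.

Fix such a $\mu$, and write $n=n(\mu)$. Its order is a multiple of $q+1$ dividing $(q+1)e$. So $n$ divides the product of the primes $k$ used in $e$, and $n$ is coprime to $2(q+1)$. By \eqref{eq-fourier}, $S_{ns}(h,\mu)=0$ unless $\mu$ is an $h$-th power in $\widehat T_{ns}$. For primes $\ell\mid q+1$ we have $v_\ell(|T_{ns}|)=v_\ell((q+1)s)$, so by \eqref{eq-power} this requires $h\mid s$. Thus $Z_n(h,\mu;u)$ is a polynomial in $u^h$, and Lemma~\ref{lm-two} gives
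$$
Z_n(h,\mu;u^n)=1+\kappa_1v^n=Z_n(1,\mu;v^n),\qquad v=(\gamma\sqrt q)^{h-1}u^h.
$$
Comparing \eqref{eq-orbits} with its special case $h=1$ proves \eqref{eq-rot2}.

By Lemma~\ref{lm-two} and \eqref{eq-rot2}, $P_e(\gamma^{h-1})$ is a central value. If $\ell_1,\ell_2$ are distinct primes dividing $q+1$, we may take $h=(\ell_1^i\ell_2^j)^{\varphi(q-1)}$, with $\varphi$ the Euler function. We conclude by Theorem~\ref{th-fur} and Corollary~\ref{cor-ample}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th-order}]
Since $q-1$ is even, sufficiency follows from Corollary~\ref{cor-split} and Proposition~\ref{pr-fermat}.

Conversely, suppose that $p^i\equiv-1\pmod m$. By \eqref{eq-gauss}, any non-trivial character $\lambda$ of order dividing $m$ of a finite field of characteristic $p$ satisfies $\tau(\lambda)=\tau(\bar\lambda)$, so $\tau(\lambda)^2$ is real. A primitive $\eta$ of order $m$ has squarefree conductor, because $p\nmid m$. By Lemma~\ref{lm-lead}, the leading coefficient $\kappa$ of $Z(\eta,u)$ therefore satisfies $\kappa^{4m}>0$. A unitary polynomial $P$ with leading coefficient $w$ satisfies $P(1)=w\overline{P(1)}$. Hence $L(1/2,\eta)^{4m}$ is real, and the central values lie on finitely many lines.
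\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{lm-impure}, $-1$ is not a power of $p$ modulo $q-1$. For odd $q$, we apply Theorem~\ref{th-order} with $m=q-1$. Now let $q=2^r$ with $r\geq4$. If $r$ is even, then $q-1=(2^{r/2}-1)(2^{r/2}+1)$ has two distinct prime factors, and Corollary~\ref{cor-split} applies. If $r$ is odd, then $3\mid q+1$. An equality $q+1=3^s$ would force $s$ to be even, by reduction modulo $4$. Then $3^{s/2}\pm1$ would both be powers of $2$, giving $q=8$. So Proposition~\ref{pr-two} applies.
\end{proof}

\subsection{The remaining fields}

For $q\leq4$, there is no impure character of $\Ff_q^\times$, and the method does not apply. For $q=8$, the obstacle is only that $7$ and $9$ are both prime powers. Artin's conjecture on primitive roots can then replace Furstenberg's theorem.

\begin{proposition}\label{pr-eight}
Assume the Riemann Hypothesis for Dedekind zeta functions. Then Theorem~\ref{th-main} also holds for $q=8$.
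\end{proposition}

\begin{proof}
Under this hypothesis, the primes having $2$ as a primitive root have density $0.3739\ldots$ \cite{hooley}. We also use Vinogradov's theorem that, for $z\in\Ss$ of infinite order, the points $z^\ell$ with $\ell$ prime are equidistributed in $\Ss$.

Let $\nu=\chi$ have order $7$. It is impure by Lemma~\ref{lm-impure}, and $c=1$. Put $z_i=\gamma^{7^i}$ for $i\geq2$. By \eqref{eq-rot}, $Q_e(z_i)$ is a central value for all $e\in E(8)$. The sequence $(z_i)$ has infinitely many limit points. Otherwise these would be roots of unity, so $z_i^N\to1$ for some $N\geq1$; as $z\mapsto z^7$ is expanding near $1$, this would force $z_i^N=1$ for large $i$.

Fix a prime $k_1>20$. Then Theorem~\ref{th-crit} applies to $P=Q_{e_{k_1}}$. The open set $\{z\in\Ss\mid|P(z)|>1\}$ is non-empty, so it contains a primitive root of unity of every large order. Choose a limit point $z_*$ of infinite or sufficiently large order. Then $P(z_*)\neq0$ and, by Vinogradov's or Dirichlet's theorem, $|P(z_*^k)|>1$ for infinitely many primes $k>k_1$. For such $k$, put $e=e_{k_1}e_k$. By \eqref{eq-Q}, we have $Q_e(z)=P(z)P(z^k)^{(e_k-1)/k}$, so $|Q_e(z_*)|\geq|P(z_*)|$.

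Since $1/6+2/20<0.37$, there is a set $\mathcal L$ of primes $\ell\nmid 14e$, of positive upper density, such that $2$ is a primitive root modulo $\ell$, $(\ell-1,7k_1k)=1$, and $j=(3,\ell-1)$ is constant. The order of $8$ modulo $\ell\in\mathcal L$ is $(\ell-1)/j$. So $e\ell\in E(8)$, and \eqref{eq-Q} gives
$$
Q_{e\ell}(z)=Q_e(z)Q_e(z^{(\ell-1)/j})^j.
$$
By Vinogradov's theorem, the closure of $\{\gamma^{(\ell-1)/j}\mid\ell\in\mathcal L\}$ has positive measure. By the Lebesgue density theorem, the normalized measure of its image under $z\mapsto z^{7^i}$ tends to $1$. Letting $z_i\to z_*$, we find that $Q_e(z_*)Q_e(w)^j$ is a limit of central values for every $w\in\Ss$.

Given $z_0\neq0$, we apply Theorem~\ref{th-crit} with $P^*=Q_e$ to a $j$-th root of $z_0/Q_e(z_*)$, which is bounded independently of $k$. For large $k$, this gives $w$ with $Q_e(z_*)Q_e(w)^j=z_0(1+O(1/k))$.
\end{proof}

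\section*{Appendix: facts about Gauss sums}

The results of this appendix are classical. For non-trivial characters $\lambda,\lambda'$ of the multiplicative group of a finite field $F$ of characteristic $p$, we have (see \cite[Ch.~1, 2, 11]{bew})
\begin{equation}\label{eq-gauss}
\tau(\lambda^p)=\tau(\lambda),\qquad\tau(\lambda)\tau(\bar\lambda)=\lambda(-1)|F|,\qquad J(\lambda,\lambda')=\frac{\tau(\lambda)\tau(\lambda')}{\tau(\lambda\lambda')}\ \text{ if }\lambda\lambda'\neq1.
\end{equation}
The Davenport--Hasse lifting relation states that, for $\chi\neq1$,
\begin{equation}\label{eq-dh}
-\tau(\chi_n)=(-\tau(\chi))^n.
\end{equation}

The first lemma is essentially the criterion for purity of \cite{bmw,evans}.

\begin{lemma}\label{lm-impure}
Let $m\mid q-1$, and suppose that $-1$ is not a power of $p$ modulo $m$. Then some non-trivial character of $\Ff_q^\times$ of order dividing $m$ is impure. If $q-1$ is a power of $2$, every character of order $m$ is impure. The hypothesis holds for $m=q-1$ whenever $q\geq5$.
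\end{lemma}

\begin{proof}
Write $q=p^r$, and let $\chi$ have order $m'>1$. By Stickelberger's theorem \cite[Ch.~11]{bew}, the valuations of $\tau(\chi)$ at the primes above $p$, normalized by $v(p)=1$, are the sums of fractional parts
$$
s(a)=\sum_{0\leq i<r}\{ap^i/m'\},\qquad a\in(\Zz/m'\Zz)^\times.
$$
So $\chi$ is impure if some $s(a)$ differs from $r/2$.

By hypothesis, there is a primitive character $\rho$ of $(\Zz/m'\Zz)^\times$, for some $m'\mid m$, with $\rho(p)=1$ and $\rho(-1)=-1$. Then $\sum_a\rho(a)s(a)=-rL(0,\rho)\neq0$. So $s$ is not constant, and the characters of order $m'$ are impure.

Suppose that $q-1$ is a power of $2$. If $r$ is odd, then $(q-1)/(p-1)$ is odd, so $r=1$; for $m'=m$ we get $s(1)=1/m\neq1/2$. If $r$ is even, then $p^{r/2}\pm1$ are powers of $2$, so $q=9$ and $m=8$; we get $s(1)=1/2\neq1$.

Finally, if $q-1\mid p^i+1$ with $0\leq i<r$, then $q-1\leq q/2+1$, so $q\leq4$.
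\end{proof}

\begin{lemma}\label{lm-lead}
Let $\eta$ be non-trivial and primitive modulo a monic squarefree polynomial $G$. Let $\eta_\pi$ be its components on the fields $\Ff_q[X]/(\pi)$, $\pi\mid G$, and let $\kappa$ be the leading coefficient of $Z(\eta,u)$. Then
$$
\eta(G')\prod_{\pi\mid G}\tau(\eta_\pi)=
\begin{cases}
\tau(\eta|_{\Ff_q^\times})\,\kappa&\text{if $\eta$ is odd},\\
-q\kappa&\text{if $\eta$ is even}.
\end{cases}
$$
\end{lemma}

\begin{proof}
For $\deg f<\deg G$, let $c(f)$ be the coefficient of $X^{\deg G-1}$ in $f$, and put $S=\sum_f\eta(f)\psi(c(f))$. By Lagrange interpolation, $c(f)=\sum_{G(\alpha)=0}f(\alpha)/G'(\alpha)$. The Chinese Remainder Theorem then shows that $S$ is the left-hand side. On the other hand, $\sum_f\eta(f)=0$, and $\kappa$ is the sum of $\eta(f)$ over the $f$ with $c(f)=1$. So $S=\kappa\sum_{c\in\Ff_q^\times}\eta(c)(\psi(c)-1)$, which is the right-hand side.
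\end{proof}

\end{document}
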